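\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\ean}{e_{\mathrm{an}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A subexponential spacetime bound]{A subexponential spacetime bound for the radial energy-critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of energy $E$ to the defocusing equation
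\[
i\partial_tu+\Delta u=|u|^4u,\qquad (t,x)\in\R\times\R^3 .
\]
Tao bounded their $L^{10}_{t,x}$ norm by $C\exp(CE^C)$, and pointed out that the Morawetz inequality and local mass conservation leave room for exponentially many concentration events. We prove that the norm is in fact subexponential: it is at most $C_\theta\exp(E^\theta)$ for every $\theta>\frac7{10}$. The main step is a virial estimate along a decelerating sphere. It shows that a solution which does not radiate can concentrate a large amount of energy only if every larger range of scales also carries large energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of solutions to the three dimensional defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=F(u):=|u|^4u,\\
&u(0,x)=u_0(x)\in\dot H^1(\R^3),
\end{aligned}\right.
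\end{equation}
where $u:\R\times\R^3\to\C$. The flow conserves the energy
\[
E(u):=\int_{\R^3}\Big(\frac12|\nabla u|^2+\frac16|u|^6\Big)dx .
\]
The scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x),\qquad\lambda>0,
\end{equation}
preserves the equation, the energy and the norm $\|u\|_{L^{10}_{t,x}}$. By the local theory of Cazenave and Weissler \cite{CW}, this norm governs global existence and scattering.

We recall what is known for large data. Bourgain \cite{B} proved that the $L^{10}_{t,x}$ norm of a radial solution is bounded by a function of its energy. His induction on energy gives a tower of exponentials. Grillakis \cite{G} gave another proof of global regularity for radial data. The symmetry assumption was removed by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, again by induction on energy, and higher dimensions were treated by Ryckman and Visan \cite{RV} and Visan \cite{V}. The concentration compactness method of Kenig and Merle \cite{KM} leads to shorter proofs, such as that of Killip and Visan \cite{KV}, but it gives no explicit bound.

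To our knowledge, the best published bound for radial solutions is due to Tao \cite{T05}:
\begin{equation}\label{Tao}
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\le C\exp\big(CE(u)^C\big).
\end{equation}
Quantitative arguments of this type have been applied to supercritical equations by Roy \cite{R} and Bulut \cite{Bu}. In a footnote to Section 3 of \cite{T05}, Tao raises the problem of replacing the exponential by a polynomial, and explains the obstruction. The Morawetz inequality and local mass conservation allow the solution to concentrate on a Cantor set of times, and such a set can use up exponentially many time intervals before any conflict with energy conservation appears.

\subsection{Main result}
We show that exponential growth in the energy does not occur.

\begin{thm}\label{main}
Let $\theta>\frac7{10}$. There is a constant $C_\theta$ such that for every radial $u_0\in\dot H^1(\R^3)$, the solution of \eqref{NLS} satisfies
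\[
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\le C_\theta\exp\big(E(u_0)^\theta\big).
\]
\end{thm}

\begin{remark}
(1) Theorem \ref{main} falls short of a polynomial bound, and we do not know whether such a bound is true. We do not claim that $\frac7{10}$ is optimal. Radial symmetry is used throughout.

(2) The exponent in \eqref{Tao} essentially counts nested scales of concentration. If each scale is only known to cost a fixed amount of energy, the count cannot be made $o(E)$. We show that the cost of a range of scales grows like the power $\frac3{10}$ of the energy concentrated inside it, up to a small loss.
\end{remark}

\subsection{Main ideas of the proof}
Let $u^+$ be the free solution to which $u$ scatters as $t\to+\infty$. As in \cite{T05}, we divide the time axis so that $u^+$, and its backward counterpart, are very small on each piece. The proof then has three ingredients.

$\bullet$ \textit{Energy that does not radiate stays inside.} We split radial waves into incoming and outgoing parts, in the spirit of Tao \cite{T04} and of Beceanu, Deng, Soffer and Wu \cite{BDSW}. Far from the origin, the outgoing part of $u-u^+$ is negligible. Combined with a modified energy of the kind used in \cite{DLM,BSW}, this shows that energy concentrated near the origin at time $0$ remains in a ball of polynomial radius up to time $1$.

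$\bullet$ \textit{A virial estimate along a decelerating sphere.} Suppose that a wide annulus around the concentrated part carries energy of size $\eta\ge1$. We compare $u$ with the solution $v$ generated by this annulus. In a decelerating frame the equation acquires a Stark potential \cite{AH}, and this gives a monotonicity formula for $u-v$ with a weight that decays exponentially inside the sphere. Related weights appear in \cite{MM,KPV}, and the defocusing sign was used inside a Carleman estimate by Le Balc'h and Martin \cite{LM}. The difficulty here is the term of size $|v||u-v|^4$, through which $u-v$ can absorb the mass of $v$. We treat it in two different ways, according to the amplitude of $u-v$. The conclusion is that the concentrated energy cannot go beyond the radius $R\approx\eta^{3/4}$, however large it is compared with $\eta$.

$\bullet$ \textit{Growth of the energy across scales.} The ball of radius $R$ contains mass $O(\eta^{1/3}R^2)$. By the usual virial identity it can confine, for unit time, only an energy $O(\eta^{1/3}R^4)\approx\eta^{10/3}$. So an energy $e$ must be surrounded by an energy of about $e^{3/10}$, and the total energy is exhausted after about $E^{7/10}$ annuli.

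\medskip
Section 2 contains notation and basic estimates. In Section 3 we reduce Theorem \ref{main} to the growth statement, Proposition \ref{growth}. Sections 4, 5 and 6 carry out the three steps above.

\section{Preliminaries}

\subsection{Notation}
Fix $0<\eps<\frac1{200}$. The number $E$ is an upper bound for $E(u)$, and is assumed to be sufficiently large in terms of $\eps$. Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend at most on $\eps$.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\chi_\rho(r)=\chi(r/\rho)$. For $N\ge1$, let $P_N^+$ be the Fourier multiplier on the line with symbol $\chi(\xi/N)$, and let $P_N^-=1-P_N^+$.

Radial functions are regarded as functions of $r=|x|$. We write $U=ru$, $V=rv$, and so on. Norms of capital letters are taken with respect to $dr$, and functions supported in $r\ge1$ are extended by zero to the line. Thus $\|\nabla u\|_2^2=4\pi\|U_r\|_2^2$, and \eqref{NLS} becomes
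\[
iU_t+U_{rr}=r^{-4}F(U).
\]
For a time interval $I$, with all norms over $I\times\R^3$, set
\begin{gather*}
\|u\|_{S(I)}:=\|\nabla u\|_{L^2_tL^6_x}+\|\nabla u\|_{L^{10/3}_{t,x}}+\|u\|_{L^8_tL^{12}_x}+\|u\|_{L^{10}_{t,x}},\\
\|u\|_{K(I)}:=\big\||x|^{-1}\nabla u\big\|_{L^2_{t,x}},\qquad
\|u\|_{X(I)}:=\|u\|_{L^{10}_{t,x}}+\|u\|_{K(I)} .
\end{gather*}
These norms are invariant under \eqref{scaling}.

\subsection{Basic lemmas}
We use the large data theory only qualitatively.

\begin{lem}[\cite{B,CKSTT}]\label{qual}
For radial $u_0\in\dot H^1$, equation \eqref{NLS} has a unique global solution $u\in C_t\dot H^1_x$ with $\|u\|_{S(\R)}<\infty$. There are free solutions $u^\pm(t)=e^{it\Delta}u^\pm(0)$ such that $\|u(t)-u^\pm(t)\|_{\dot H^1}\to0$ as $t\to\pm\infty$. The map $u_0\mapsto u$ is continuous from $\dot H^1$ to $L^{10}_{t,x}$. If $u_0\in H^k$ for all $k$, then $u,u^\pm\in C_tH^k_x$ for all $k$.
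\end{lem}

We may therefore assume that $u_0\in C_c^\infty$, which justifies the computations below. Note that $\|\nabla u^\pm\|_2^2\le2E$.

We use Hardy's inequality $\|U/r\|_2\le2\|U_r\|_2$ without comment. For radial $f$,
\begin{equation}\label{radial}
r^2|f(r)|^4\le4\int_r^\infty|f|^3|f'|s^2\,ds\lesssim E(f).
\end{equation}
Since $\|\partial_tu\|_{\dot H^{-1}}\lesssim\|\nabla u\|_2+\|u\|_6^5$, interpolation with the $\dot H^1$ bound gives
\begin{equation}\label{holder}
\|u(t)-u(s)\|_{L^2}\lesssim E|t-s|^{1/2},
\end{equation}
and the same holds for $u^\pm$. The Strichartz estimates \cite{KT} and the smoothing estimate of Kato and Yajima \cite{KY} give
\begin{equation}\label{free}
\|e^{it\Delta}f\|_{S(\R)}+\|e^{it\Delta}f\|_{K(\R)}\lesssim\|\nabla f\|_2 .
\end{equation}
The $S$ norm of a Duhamel integral is controlled by the norm of the gradient of the source in $L^1_tL^2_x+L^{10/7}_{t,x}+L^2_tL^{6/5}_x$; see \cite{KT}.

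\begin{lem}\label{stri}
{\rm(i)} If $\|u\|_{L^{10}_{t,x}(I\times\R^3)}^{10}\le J$ with $J\ge1$, then $\|u\|_{K(I)}\lesssim E^{5/2}J^{1/2}$.

{\rm(ii)} There is an absolute constant $c_0>0$ such that, if $0<\rho\le1$ and $\|u(t)\|_{L^6(|x|\le\rho)}\le c_0$ for all $t\in[0,1]$, then $\|u\|_{S([0,1])}\lesssim E^{3/2}\rho^{-2}$.
\end{lem}

\begin{proof}
(i) Divide $I$ into $O(J)$ intervals $I'$ on which the $L^{10}_{t,x}$ norm is less than a small constant. From $\|\nabla F(u)\|_{L^{10/7}_{t,x}}\lesssim\|u\|_{L^{10}_{t,x}}^4\|\nabla u\|_{L^{10/3}_{t,x}}$ we get $\|u\|_{S(I')}\lesssim E^{1/2}$. By Duhamel's formula, Minkowski's inequality and \eqref{free},
\[
\|u\|_{K(I')}\lesssim E^{1/2}+\|\nabla F(u)\|_{L^1_tL^2_x}\lesssim E^{1/2}+\|u\|_{L^8_tL^{12}_x}^4\|\nabla u\|_{L^2_tL^6_x}\lesssim E^{5/2}.
\]
Now sum the squares.

(ii) Put $\nabla F(u)$ in $L^2_tL^{6/5}_x$ on $|x|\le\rho$, and in $L^1_tL^2_x$ on $|x|>\rho$. By \eqref{radial},
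$\|u\|_{S([0,1])}\lesssim E^{1/2}+c_0^4\|u\|_{S([0,1])}+E^{3/2}\rho^{-2}$.
\end{proof}

The last lemma describes the direction in which the two parts of a wave travel.

\begin{lem}\label{prop}
Let $f\in L^2(\R)$ be supported in $(-\infty,b]$, and let $N,d\ge1$, $s\ge0$, $j\in\{0,1\}$. Then
\begin{align}
\|\partial_r^je^{-is\partial_r^2}P_N^+f\|_{L^2(r\ge b+d-Ns)}&\lesssim(d+Ns)^{-10}\|f\|_2,\label{plus}\\
\|\partial_r^je^{is\partial_r^2}P_N^-f\|_{L^2(r\ge b+d)}&\lesssim d^{-10}\|f\|_2\qquad\text{if }d\ge8Ns.\label{minus}
\end{align}
\end{lem}

\begin{proof}
Both operators are convolutions. For \eqref{plus} we need the kernel at points $y\ge d-Ns$. Its phase is $\Phi=y\xi+s\xi^2$, and on $\xi\ge N$ we have $\Phi'\ge\max(y+2Ns,s\xi)$. Each integration by parts gains a factor $(\xi(y+2Ns))^{-1}$, so the kernel is $O((y+2Ns)^{-11})$.

For \eqref{minus} we have $y\ge d$ and $\Phi=y\xi-s\xi^2$. On $\xi\le2N$ we have $\Phi'\gtrsim y+s(N+|\xi|)$. Each integration by parts gains $((N+|\xi|)y)^{-1}$, so the kernel is $O(y^{-11})$. Young's inequality gives both claims.
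\end{proof}

\section{Framework of the proof}

\subsection{Removing the radiation}
Write $u=u^++z$. For $0\le\alpha<\alpha'\le\infty$, define the modified energy
\[
\cE(t;\alpha,\alpha'):=\int_\alpha^{\alpha'}\Big(\frac12|Z_r|^2+\frac16r^{-4}|U|^6\Big)dr .
\]
It is additive in the interval, it is $O(E)$, and it is unchanged when $u$, the time and the radii are rescaled together. Put
\[
T:=E^{20},\qquad L:=E^{50}.
\]
We consider solutions that satisfy the non-radiation hypothesis
\begin{equation}\tag{H}\label{H}
\|u^+\|_{X([0,T])}\le E^{-500},\qquad\|u\|_{K([0,T])}\|u^+\|_{K([0,T])}\le E^{-2}.
\end{equation}

\begin{prop}\label{growth}
Assume \eqref{H}, and set
\[
\ein:=\cE(0;0,E^{-1}),\qquad\ean:=\cE(0;E^{-1},4L).
\]
If $\ein\ge E^{-\eps}$, then $\ean\ge E^{-50\eps}\ein^{3/10}$.
\end{prop}

\subsection{Proof of Theorem \ref{main} assuming Proposition \ref{growth}}
\begin{proof}
Let $J=\exp(E^{\frac7{10}+51\eps})$. By \eqref{free}, we can divide $\R$ into $O(E^5J^{10})$ intervals, on each of which $u^+$ and $u^-$ have $X$ norm at most $J^{-1}$. We claim that $\iint|u|^{10}\le J$ on each of them. This gives $\|u\|_{L^{10}_{t,x}(\R\times\R^3)}^{10}\lesssim E^5J^{11}$. The theorem follows on choosing $\eps$ with $\frac7{10}+51\eps<\theta$, and taking $E=\max(E(u_0),E_0(\eps))$ with $E_0(\eps)$ large.

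Suppose that the claim fails. Then one of these intervals contains a compact interval $I$ on which $\iint|u|^{10}=J$. After scaling and translation in time, $I=[0,2]$. Time reversal exchanges the roles of $u^+$ and $u^-$, so we may also assume that $\int_0^1\!\int|u|^{10}\ge J/2$. By Lemma \ref{stri}(i),
\begin{equation}\label{HI}
\|u^+\|_{X(I)}\le E^{-500},\qquad\|u\|_{K(I)}\|u^+\|_{K(I)}\le CE^{5/2}J^{-1/2}\le E^{-2}.
\end{equation}
Let $\rho_0=J^{-1/40}$. Since $(E^{3/2}\rho_0^{-2})^{10}=E^{15}J^{1/2}$ is much smaller than $J$, Lemma \ref{stri}(ii) provides $t_*\in[0,1]$ with $\|u(t_*)\|_{L^6(|x|\le\rho_0)}>c_0$. Define
\[
\rho_k:=(4E^{51})^k\rho_0,\qquad e_k:=\cE(t_*;0,\rho_k),\qquad\text{so that}\quad1\lesssim e_k\lesssim E .
\]

Let $k\ge0$ be such that $\lambda:=E\rho_k$ satisfies $\lambda^2T\le1$. By \eqref{HI}, the solution $\lambda^{1/2}u(t_*+\lambda^2t,\lambda x)$ satisfies \eqref{H}. For this solution $\ein=e_k$ and $\ean=e_{k+1}-e_k$. Proposition \ref{growth} gives $e_{k+1}\ge e_k+E^{-50\eps}e_k^{3/10}$, and hence
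\[
e_{k+1}^{7/10}-e_k^{7/10}\gtrsim E^{-50\eps}.
\]
The admissible $k$ form an initial segment of the nonnegative integers, of length $\gtrsim\log J/\log E$. Summing over them yields
\[
E^{7/10}\gtrsim E^{-50\eps}\frac{\log J}{\log E}=\frac{E^{\frac7{10}+\eps}}{\log E},
\]
which is false for large $E$.
\end{proof}

From now on we assume \eqref{H}.

\section{Incoming and outgoing estimates}

The goal of this section is the following statement.

\begin{prop}\label{stay}
For all $t\in[0,1]$ we have $\ein\le\cE(t;0,E^5)+O(E^{-1})$.
\end{prop}

We first record that $u^+$ is locally negligible.

\begin{lem}\label{small}
We have
\[
\sup_{0\le t\le T}\|U^+(t)\|_{L^2(0,4L)}\le E^{-200},\qquad\int_0^1\!\!\int_0^{E^5}|U_r^+|^2\,dr\,dt\le E^{-200}.
\]
\end{lem}

\begin{proof}
Given $t$, average over $s$ in a subinterval of $[0,T]$ of length $h=E^{-500}$ that contains $t$. By \eqref{holder}, H\"older's inequality and \eqref{H},
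\[
\|u^+(t)\|_{L^2(|x|\le4L)}\lesssim Eh^{1/2}+L^{6/5}h^{-1/10}E^{-500}\lesssim E^{-249}.
\]
For $\rho\ge1$, multiplication by $1-\chi_\rho$ shows that $\|U_r^+\|_{L^2(0,\rho)}\lesssim\|u^+\|_{H^1(|x|\le2\rho)}$. The second bound follows from the first and the bound on $\|u^+\|_K$.
\end{proof}

Let $\Psi:=\chi_1Z$. On the whole line it solves
\[
i\Psi_t+\Psi_{rr}=G_0:=\chi_1r^{-4}F(U)+2\chi_1'Z_r+\chi_1''Z .
\]
By \eqref{radial} we have $r^{-4}|U|^4\lesssim Er^{-2}$. Hence, at all times,
\begin{equation}\label{G0}
\|G_0\|_2\lesssim E^{3/2},\qquad\|\partial_r(\chi_\rho G_0)\|_2\lesssim E^{3/2}\rho^{-2}\quad(\rho\ge2).
\end{equation}

\begin{lem}\label{out}
For $t\in\R$, $N\ge1$, $\rho\ge8$ and $j\in\{0,1\}$,
\[
\|\partial_r^jP_N^+\Psi(t)\|_{L^2(r\ge\rho)}\lesssim E^{3/2}\rho^{-1}.
\]
\end{lem}

\begin{proof}
We have $\|\partial_r^jP_N^+f\|_2\le\|f_r\|_2$. Also $\|\Psi_r(t)\|_2\to0$ as $t\to+\infty$, by the definition of $u^+$. Therefore
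\[
\partial_r^jP_N^+\Psi(t)=i\int_0^\infty\partial_r^je^{-is\partial_r^2}P_N^+G_0(t+s)\,ds .
\]
Let $\rho(s)=(\rho+Ns)/4$, and split $G_0=\chi_{\rho(s)}G_0+(1-\chi_{\rho(s)})G_0$. For the first part use \eqref{G0}. For the second use \eqref{G0} and \eqref{plus}, with $b=2\rho(s)$ and $d=\rho/2$; note that $b+d-Ns\le\rho$. The integrand is then $O(E^{3/2}(\rho+Ns)^{-2})$ in $L^2(r\ge\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stay}]
We have
\[
4\pi\cE(t;0,\infty)=E(u)+\tfrac12\|\nabla u^+\|_2^2-\re\langle\nabla u,\nabla u^+\rangle,
\]
and the first two terms on the right are conserved. By \eqref{radial} and \eqref{H},
\begin{equation}\label{drift}
\begin{aligned}
|\cE(t;0,\infty)-\cE(0;0,\infty)|&\lesssim\int_0^1\!\!\int_{\R^3}|u|^4|\nabla u||\nabla u^+|\,dx\,ds\\
&\lesssim E\|u\|_{K([0,1])}\|u^+\|_{K([0,1])}\le E^{-1}.
\end{aligned}
\end{equation}

Let $\rho=E^5$. On $r\ge\rho$ we have $Z_r=P_1^+\Psi_r+P_1^-\Psi_r$. Lemma \ref{out} controls the first term. The second equals
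\[
e^{it\partial_r^2}P_1^-\Psi_r(0)-i\int_0^t\partial_re^{i(t-s)\partial_r^2}P_1^-G_0(s)\,ds .
\]
The functions $\mathbf 1_{r\le\rho/2}\Psi_r(0)$ and $(1-\chi_{\rho/4})G_0$ are supported in $r\le\rho/2$, so \eqref{minus} applies to them. The part $\chi_{\rho/4}G_0$ is controlled by \eqref{G0}. Since $P_1^-$ is a contraction on $L^2$, we obtain
\[
\|Z_r(t)\|_{L^2(r\ge\rho)}\le\|Z_r(0)\|_{L^2(r\ge\rho/2)}+O(E^{3/2}\rho^{-1}).
\]
Next, $\|r^{-4}|U|^5\|_{L^2(r\ge\rho)}\lesssim E^{3/2}\rho^{-1}$, so \eqref{holder} gives
\[
\int_\rho^\infty r^{-4}\big||U(t)|^6-|U(0)|^6\big|\,dr\lesssim E^{5/2}\rho^{-1}.
\]
Thus $\cE(t;\rho,\infty)\le\cE(0;\rho/2,\infty)+O(E^{-1})$. Together with \eqref{drift}, this shows that $\cE(0;0,\rho/2)\le\cE(t;0,\rho)+O(E^{-1})$.
\end{proof}

\section{The exterior estimate}

Define
\[
\eta:=\ean+\ean^{1/3}+E^{-1},\qquad R_0:=E^\eps(1+\eta)^{3/4}.
\]
Then $E^{-1}\le\eta\lesssim E$ and $R_0\le E$. The main result of this section is the following.

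\begin{prop}\label{ext}
For every $R\in[R_0,E^5]$,
\[
\int_0^1\!\!\int_{5R}^{20R}\big(|U_r|^2+r^{-2}|U|^2+r^{-4}|U|^6\big)\,dr\,dt\lesssim E^{\eps/2}\eta .
\]
\end{prop}

We fix such an $R$ for the rest of the section. Note that $\eta/R\ge E^{-6}$.

\subsection{The background solution}
Let $v$ be the global solution of \eqref{NLS} with
\[
v(0)=\chi_{1/E}(1-\chi_{2L})z(0).
\]
By Lemma \ref{small} and the bound $|U^+|^2\lesssim Er$, we have $\int_{1/E}^{4L}r^{-4}|Z(0)|^6\,dr\lesssim\ean+E^{-3}$. H\"older's inequality gives, for any function $f$ and $0\le\alpha<\alpha'$,
\begin{equation}\label{mass}
\int_\alpha^{\alpha'}|f|^2dr\le(\alpha')^2\Big(\int_\alpha^{\alpha'}r^{-4}|f|^6dr\Big)^{1/3}.
\end{equation}
This controls the terms of $\|V_r(0)\|_2^2$ in which the derivative falls on a cutoff. Hence, at all times,
\begin{equation}\label{v}
E(v)\lesssim\eta,\qquad|v|^4\lesssim\eta r^{-2}.
\end{equation}

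Let $\beta=\chi_1(1-\chi_L)$, and set
\[
W:=\beta(U-V),\qquad w:=W/r .
\]
Then $W$ is supported in $[1,2L]$, and $W(0)=\beta U^+(0)$. By Lemma \ref{small} and \eqref{holder}, for $0\le t\le T$,
\begin{equation}\label{crude}
\|W(0)\|_2\le E^{-200},\qquad\|W(t)\|_2\lesssim E^{11},\qquad\|W_r(t)\|_2\lesssim E^{1/2}.
\end{equation}
The equation for $W$ is
\begin{equation}\label{W}
iW_t+W_{rr}=\cN+G,\qquad\cN:=r\big(F(v+w)-F(v)\big),
\end{equation}
where
\[
G=2\beta'(U-V)_r+\beta''(U-V)+\beta r\big(F(u)-F(v)\big)-\cN
\]
is supported in $[1,2]\cup[L,2L]$. By \eqref{radial},
\begin{equation}\label{G}
|\cN|\lesssim Er^{-2}|W|,\qquad\|\cN\|_2+\|G\|_2\lesssim E^{3/2},\qquad\|G\|_{L^2(L,2L)}\lesssim E^{3/2}L^{-1}.
\end{equation}

\subsection{The virial functional}
Let $\delta=\eps/100$, so that $L^\delta=E^{\eps/2}$. Fix a smooth function $A$ with $A'>0$ and
\[
A(y)=e^y\quad(y\le0),\qquad A(y)=2y^\delta\quad(y\ge1).
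\]
Fix $c_1\in(0,1]$ so small that $|A'''|\le(8c_1^3)^{-1}A$ on $\R$. For a parameter $Y\in[0,2L]$ and $t\in[0,T]$, put $\tau=1+t$ and
\begin{gather*}
\Gamma:=Y+R(\tau+\sqrt\tau),\qquad\kappa:=c_1R^{1/3}\tau^{-1/2},\qquad\zeta:=r-\Gamma,\qquad y:=\kappa\zeta,\\
a:=\kappa^{-\delta}A(y),\qquad\ell:=\kappa^{-1}+\max(\zeta,0),\qquad D:=\partial_r-\tfrac i2\dot\Gamma .
\end{gather*}
We write $a'=\partial_ra$, and $\dot a$ for the time derivative of $a$ at fixed $\zeta$. Then
\begin{equation}\label{weight}
\dot\Gamma\sim R,\qquad-\tfrac12\ddot\Gamma=\frac{\kappa^3}{8c_1^3},\qquad a'\sim\frac a\ell,\qquad|a'''|\le\frac{\kappa^3a}{8c_1^3},
\end{equation}
and $a\lesssim L^\delta$ for $r\le4L$. Define
\begin{gather*}
M(t):=\int a\,\im(\overline WDW)\,dr,\qquad\cP(t):=\int p\,dr,\\
p:=\frac a\ell|DW|^2+\kappa^3a|W|^2+\frac a\ell r^2|w|^6 .
\end{gather*}
All estimates below are uniform in $Y$.

Let $\Omega=\Omega(t)$ be the region $y\ge-\lceil R^{1/3}\rceil$. Outside $\Omega$, the weight and its derivatives are $O(E^{C}e^{-R^{1/3}/2})$. Since $R\ge E^\eps$ and all other factors are bounded by powers of $E$, the complement of $\Omega$ contributes $O(E^{-100})$ to every weighted integral below.

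In $\Omega$ we have $\zeta\ge-R\sqrt\tau$. Let $\omega:=E^{-\eps/3}$. The condition $R\ge R_0$ gives $\eta^{1/2}\le\omega^2R^{2/3}$ and $R^{-1/3}\le\omega$. With \eqref{v}, we conclude that in $\Omega$
\begin{equation}\label{Omega}
r\ge R\tau,\qquad\ell\lesssim r,\qquad R^{1/2}|v|\lesssim\omega\kappa,\qquad\ell|v|^8\lesssim\eta^2r^{-3}\lesssim\omega^2\kappa^3 .
\end{equation}
Since $DW=rDw+w$, we also have
\begin{equation}\label{kin}
\frac a\ell\big(|Dw|^2+\ell^{-2}|w|^2\big)r^2\lesssim p\quad\text{in }\Omega .
\end{equation}

The absence of radiation enters through the values of $M$ at the two endpoints.

\begin{lem}\label{ends}
We have $|M(0)|+|M(T)|\lesssim E^{\eps/2}\eta/R$.
\end{lem}

\begin{proof}
The bound for $M(0)$ follows from \eqref{crude}. At time $T$, let $N=R/20$ and write $W=g+h$, where
\[
g:=-P_N^+(\beta V),\qquad h:=P_N^-W+P_N^+(\beta Z)+P_N^+(\beta U^+).
\]
By \eqref{v},
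\begin{equation}\label{g}
\|g_r\|_2+R\|g\|_2\lesssim\eta^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{h}
\|h\|_{L^2(r\ge RT)}\lesssim E^{-8}.
\end{equation}

The third term of $h$ is covered by Lemma \ref{small}. For the first, use Duhamel's formula for \eqref{W} from time $0$, and split the source at $r=RT/2$. Since $RT/2\ge8NT$, estimate \eqref{minus} applies to the inner part. By \eqref{crude} and \eqref{G},
\[
\|P_N^-W(T)\|_{L^2(r\ge RT)}\lesssim E^{-200}+T\big(T^{-10}E^{3/2}+T^{-2}E^{12}+E^{3/2}L^{-1}\big)\lesssim E^{-8}.
\]
For the second term, note that $\beta Z=\beta_1\Psi$ with $\beta_1(r)=1-\chi_L(|r|)$. Write $P_N^+=Q\partial_r$, where $Q$ has symbol $\chi(\xi/N)/(i\xi)$. Then
\[
P_N^+(\beta_1\Psi)=\beta_1P_N^+\Psi+Q(\beta_1'\Psi)+[Q,\beta_1]\Psi_r .
\]
Here $\|Q(\beta_1'\Psi)\|_2\le\|(\beta_1'\Psi)_r\|_2\lesssim E^{1/2}/L$. The symbol of $Q$ has Lipschitz constant $O(1)$, so the commutator has norm $O(\|\xi\widehat{\beta_1}\|_{L^1})=O(1/L)$ on $L^2$. Lemma \ref{out} with $\rho=RT$ controls the remaining term, and \eqref{h} follows.

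Let $\tilde a=(1-\chi_{2L})a$. It agrees with $a$ on the support of $W$, and $\tilde a+R^{-1}|\tilde a'|\lesssim L^\delta$. We have
\[
M(T)=\im\int\tilde a\big(\bar gDg+\bar gDh+\bar hDW\big)\,dr .
\]
The first term is $O(L^\delta\eta/R)$ by \eqref{g}. In the second, integrate by parts to remove the derivative from $h$. The region $r<RT$ lies outside $\Omega$. On $r\ge RT$, the function $DW$ has $L^2$ norm $O(E^{1/2})$, by \eqref{crude}, \eqref{g} and \eqref{h}. Hence the last two terms are $O(L^\delta E^{-8}E^{1/2})$, which is acceptable.
\end{proof}

\subsection{Monotonicity}
We first work under the assumption
\begin{equation}\label{boot}
m(Y):=\sup_{0\le t\le T}\kappa(t)\int_{r\ge\Gamma(t)}|W(t,r)|^2\,dr\le R,
\end{equation}
which will be removed by continuity in $Y$.

\begin{lem}\label{nonlin}
If \eqref{boot} holds, then for $t\in[0,T]$,
\begin{equation}\label{two}
\int_\Omega a\ell\kappa^2|w|^6r^2\,dr\lesssim\cP,\qquad\int_\Omega a|v_r||w|^5r^2\,dr\lesssim\omega\cP .
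\end{equation}
\end{lem}

\begin{proof}
Divide $\Omega$ into the intervals $\{n\le y\le n+1\}$ with $n\le0$, and $\{2^n\le y\le2^{n+1}\}$ with $n\ge0$. On each such interval $\cJ$, the functions $a$, $\ell$, $r$ are comparable to constants, and $|\cJ|\sim\ell$. Put $p_\cJ=\int_\cJ p\,dr$. It suffices to prove \eqref{two} with $\cJ,p_\cJ$ in place of $\Omega,\cP$. All norms in this proof are over $\cJ$, with respect to $dr$.

Where $y\le1$ we have $\kappa\ell\sim1$, and the first bound is immediate. Where $y\ge1$, we use $|\partial_r|W||\le|DW|$ and the Gagliardo--Nirenberg inequality
\[
\|W\|_6^6\lesssim\|W\|_2^4\big(\|DW\|_2^2+\ell^{-2}\|W\|_2^2\big).
\]
By \eqref{boot} and \eqref{Omega}, this gives
\[
\int_\cJ a\ell\kappa^2r^{-4}|W|^6\,dr\lesssim\frac{R^2\ell^2}{r^4}\,p_\cJ\lesssim p_\cJ .
\]

Thus $\|rw^3\|_2\lesssim\kappa^{-1}(p_\cJ/(a\ell))^{1/2}$ on every $\cJ$. By \eqref{kin},
\[
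r^2\|w\|_\infty^4\lesssim\|rw^3\|_2\big(\|rDw\|_2+\ell^{-1}\|rw\|_2\big)\lesssim\frac{p_\cJ}{a\kappa}.
\]
Therefore
\[
\int_\cJ a|v_r||w|^5r^2dr\lesssim a\|rv_r\|_2\|w\|_\infty^2\|rw^3\|_2\lesssim\frac{\eta^{1/2}}{r\kappa(\kappa\ell)^{1/2}}\,p_\cJ .
\]
Since $r\kappa\gtrsim R^{4/3}$ and $\kappa\ell\ge1$, the second bound follows.
\end{proof}

\begin{lem}\label{mono}
If \eqref{boot} holds, then $\int_0^T\cP(t)\,dt\lesssim E^{\eps/2}\eta/R$.
\end{lem}

\begin{proof}
\emph{Step 1. The identity.} Write $W=e^{i(\dot\Gamma\zeta/2+\gamma(t))}f(t,\zeta)$, where $\dot\gamma=\dot\Gamma^2/4$. Then $DW$ corresponds to $f_\zeta$, and \eqref{W} becomes
\[
if_t+f_{\zeta\zeta}=\tfrac12\ddot\Gamma\zeta f+e^{-i(\dot\Gamma\zeta/2+\gamma)}(\cN+G).
\]
Differentiating $M=\int a\im(\bar ff_\zeta)\,d\zeta$ and integrating by parts, we find
\begin{equation}\label{virial}
\begin{aligned}
\dot M={}&\int\Big(2a'|DW|^2-\tfrac12(\ddot\Gamma a+a''')|W|^2+\dot a\im(\overline WDW)\Big)dr\\
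&+\re\int\overline{(\cN+G)}\,(2aDW+a'W)\,dr .
\end{aligned}
\end{equation}
By \eqref{weight}, the first two terms of the integrand are together $\gtrsim\frac a\ell|DW|^2+\kappa^3a|W|^2$.

We have $\dot a=-\frac1{2\tau}\kappa^{-\delta}(yA'-\delta A)$, which vanishes for $y\ge1$. In the rest of $\Omega$,
\[
|\dot a|\lesssim R^{1/3}a/\tau\lesssim R^{-1/3}\kappa^2a .
\]
So the term with $\dot a$ is $O(\omega\cP+E^{-100})$. The interval $[1,2]$ lies outside $\Omega$. By \eqref{crude} and \eqref{G}, the contribution of $G$ is therefore $O(E^{3/2}L^{-1}\cdot L^\delta RE^{11})=O(E^{-30})$.

\emph{Step 2. Splitting the nonlinearity.} Identify $\C$ with $\R^2$, so that $z_1\cdot z_2=\re(\bar z_1z_2)$. Let $b=a'+2a/r$. Then $(ar^2)'=br^2$, and $b\sim a/\ell$ in $\Omega$. The contribution of $\cN$ to \eqref{virial} is
\[
\int\big(F(v+w)-F(v)\big)\cdot(2aDw+bw)\,r^2dr .
\]
We have $F(v+w)-F(v)=F(w)+\nabla_wH(v,w)$, where
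\[
H(v,w):=\tfrac16\big(|v+w|^6-|v|^6-|w|^6\big)-F(v)\cdot w .
\]
The term $F(w)$ contributes $\frac23\int b|w|^6r^2dr$, which controls the last part of $\cP$.

The polynomial $H$ is homogeneous of degree $6$, and each of its monomials has degree between $2$ and $5$ in $w$. Write
\[
H=H_1+H_2,\qquad H_2:=\chi\big(|w|/\sqrt R\big)H .
\]

\emph{Step 3. Small amplitudes.} On the support of $H_1$ we have $|w|\le2\sqrt R$. By \eqref{Omega}, in $\Omega$,
\[
|\nabla_wH_1|\lesssim|v|^4|w|+R^{1/2}|v||w|^3\lesssim|v|^4|w|+\omega\kappa|w|^3 .
\]
By the Cauchy--Schwarz inequality, \eqref{kin}, \eqref{Omega} and \eqref{two},
\[
\int_\Omega|\nabla_wH_1||2aDw+bw|\,r^2dr\lesssim\cP^{1/2}\Big(\int_\Omega a\ell\big(|v|^8|w|^2+\omega^2\kappa^2|w|^6\big)r^2dr\Big)^{1/2}\lesssim\omega\cP .
\]

\emph{Step 4. Large amplitudes.} The function $H_2$ is invariant under $(v,w)\mapsto(e^{i\vartheta}v,e^{i\vartheta}w)$. Hence
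\[
\partial_r\big[H_2(v,w)\big]=\nabla_vH_2\cdot Dv+\nabla_wH_2\cdot Dw .
\]
After an integration by parts, the contribution of $H_2$ is
\[
\int\big(b\,\nabla_wH_2\cdot w-2bH_2-2a\,\nabla_vH_2\cdot Dv\big)r^2dr .
\]
At points of $\Omega$ where the integrand is not zero, we have $|w|\ge\sqrt R$. There \eqref{Omega} gives $R|v|\lesssim\omega\kappa|w|$, and in particular $|v|\lesssim\omega|w|$. Consequently
\[
|H_2|+|w||\nabla_wH_2|\lesssim\omega|w|^6,\qquad|\nabla_vH_2|\lesssim|w|^5,\qquad|Dv|\lesssim|v_r|+\omega\kappa|w| .
\]
Since $b\lesssim\kappa a\le\ell\kappa^2a$, the integral over $\Omega$ is bounded by a multiple of
\[
\int_\Omega\big(\omega a\ell\kappa^2|w|^6+a|v_r||w|^5\big)r^2dr\lesssim\omega\cP .
\]

Altogether, $\dot M\ge(c-C\omega)\cP-CE^{-30}$ with $c,C>0$ depending only on $\eps$. For large $E$ we have $C\omega\le c/2$. Integrate over $[0,T]$ and apply Lemma \ref{ends}.
\end{proof}

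\begin{proof}[Proof of Proposition \ref{ext}]
We first show that $m(Y)\le R$ implies $m(Y)\le R/2$. Let $\sigma(y)=\chi(y+2)$ and $q(t)=\int\sigma(y)|W|^2dr$. Since $\im(\bar wF(w))=0$, the local mass identity for $f$ gives
\[
|\dot q|\lesssim\int_{-1\le y\le0}\big(\tau^{-1}|W|^2+\kappa|W||DW|\big)dr+\int_{y\ge-1}\big(|v|^4|w|^2+|v||w|^5\big)r^2dr+E^{-37},
\]
where the last term comes from $G$. We have $\tau^{-1}\lesssim\kappa^2$. By \eqref{Omega} and $\kappa\le R$, we also have $|v|\lesssim\kappa^{1/2}$ in $\Omega$. So Young's inequality gives
\[
|v|^4|w|^2+|v||w|^5\lesssim\kappa^2|w|^2+|w|^6 .
\]
On $y\ge-1$ we have $a\gtrsim R^{-\delta}$. Using \eqref{two}, we obtain $\kappa|\dot q|\lesssim R^\delta\cP+E^{-30}$. Since $\kappa$ is decreasing, \eqref{crude} and Lemma \ref{mono} imply
\[
m(Y)\le\sup_{0\le t\le T}\kappa q\lesssim E^\eps\eta/R .
\]
As $R^2\ge E^{2\eps}\eta$, this gives $m(Y)\le R/2$.

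The function $m$ is continuous on $[0,2L]$, and $m(2L)=0$. Hence \eqref{boot} holds for all $Y\in[0,2L]$, and Lemma \ref{mono} applies with $Y=0$.

Let $Y=0$, $t\le1$ and $5R\le r\le20R$. Then $R\le\zeta\le20R$, so that $a\ge1$ and $\ell\sim R$; moreover $\kappa^3\sim R$. Therefore
\[
|W_r|^2+R^2|W|^2+r^{-4}|W|^6\lesssim Rp .
\]
In this region $U=V+W$. The proposition follows from Lemma \ref{mono} and \eqref{v}.
\end{proof}

\section{Growth of the energy across scales}

It remains to estimate the energy in the ball of radius $5R_0$.

\begin{lem}\label{int}
We have
\[
\int_{1/4}^{3/4}\!\!\int_0^{5R_0}\big(|U_r|^2+r^{-4}|U|^6\big)\,dr\,dt\lesssim\eta^{1/3}R_0^4 .
\]
\end{lem}

\begin{proof}
Let
\[
B(t):=\int_{5R_0}^{20R_0}\big(|U_r|^2+r^{-2}|U|^2+r^{-4}|U|^6\big)\,dr .
\]
By Proposition \ref{ext}, $\int_0^1B\,dt\lesssim E^{\eps/2}\eta\le\eta^{1/3}R_0^2$.

Consider the local mass $n(t)=\int_0^\infty(1-\chi_{10R_0})|U|^2dr$. It satisfies $|\dot n|\lesssim B$. Applying \eqref{mass} on $[0,E^{-1}]$ and on $[E^{-1},20R_0]$, we get $n(0)\lesssim E^{-5/3}+\ean^{1/3}R_0^2$. Hence
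\[
n(0)+n(1)\lesssim\eta^{1/3}R_0^2 .
\]

Let $\phi=r^2(1-\chi_{5R_0})$ and $\Lambda(t)=\int_0^\infty\phi|U|^2dr$, so that $0\le\Lambda\lesssim R_0^2n$. The standard virial identity reads
\[
\ddot\Lambda=\int_0^\infty\Big(4\phi''|U_r|^2-\phi''''|U|^2+\frac43\Big(\phi''+\frac{2\phi'}r\Big)r^{-4}|U|^6\Big)dr .
\]
It gives
\[
8\int_0^{5R_0}\big(|U_r|^2+r^{-4}|U|^6\big)dr\le\ddot\Lambda+CB .
\]
Multiply by $\min(t,1-t)$ and integrate over $[0,1]$. Since
\[
\int_0^1\min(t,1-t)\ddot\Lambda\,dt=\Lambda(0)+\Lambda(1)-2\Lambda(\tfrac12)\lesssim\eta^{1/3}R_0^4,
\]
the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Average Proposition \ref{stay} over $t\in[\frac14,\frac34]$, and use Lemma \ref{small} to replace $Z_r$ by $U_r$. Apply Lemma \ref{int} on $[0,5R_0]$, and cover $[5R_0,E^5]$ by $O(\log E)$ of the annuli in Proposition \ref{ext}. This yields
\[
\ein\lesssim\eta^{1/3}R_0^4+E^{\eps/2}\eta\log E+E^{-1}\lesssim E^{4\eps}\eta^{1/3}(1+\eta)^3 .
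\]
If $\ean\ge1$, then $\eta\sim\ean$, and so $\ean\gtrsim(E^{-4\eps}\ein)^{3/10}$. If $\ean\le1$, then
\[
\ein\lesssim E^{4\eps}\big(\ean^{1/9}+E^{-1/3}\big).
\]
Since $\ein\ge E^{-\eps}$, the last term can be absorbed, and
\[
\ean\gtrsim E^{-36\eps}\ein^9\ge E^{-45\eps}\ein^{3/10}.
\]
In both cases $\ean\ge E^{-50\eps}\ein^{3/10}$ for large $E$. This proves Proposition \ref{growth}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
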